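\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\N{\mathrm{N}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ff{\mathfrak{f}}
\def\sP{\#\mathrm{P}}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title{The complexity of partial zeta values: \\ fields of unit rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a real quadratic field and an integer $k \ge 0$. We prove that computing the value at $s=-k$ of the partial zeta function of a narrow ray class is $\sP$-complete when the conductor is written in binary. The problem remains $\sP$-hard if an additive error of $1$ is allowed.

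Next we prove the same lower bound for the first Taylor coefficient that is not forced to vanish, over any number field of unit rank one. This covers the derivatives at $s=0$ that occur in Stark's conjecture for real quadratic and complex cubic fields.

The proofs are unconditional and the reductions are deterministic. They express the number of solutions of a subset sum problem, up to a very small error, as an alternating sum of boundedly many zeta values.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper determines how hard it is to compute the special values of the partial zeta functions of a real quadratic field. Closed formulas for these rational numbers were given by Siegel, Shintani, and Hayes (\cite{siegel}, \cite{Sh}, \cite{hayes}). Formulas of this kind underlie the algorithms of Gunnells--Sczech and Roblot (\cite{GS}, \cite{roblot}). For the derivatives at $s=0$ there are parallel formulas and algorithms (\cite{Sh2}, \cite{tangedal}).

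These formulas involve a sum over a fundamental domain for the units congruent to $1$ modulo the conductor $\ff$. The index of this group in the full unit group can be as large as a power of $\N\ff$, so the number of terms can be exponential in the length of the input. Gunnells and Sczech showed that, in fixed degree, the Dedekind sums that occur can be evaluated in polynomial time. Their input, however, includes the matrices of the units, and these can have exponentially many digits. This leaves open whether a partial zeta value can be computed in time polynomial in $\log \N\ff$. Over $\Q$ it can, since one only has to evaluate a Bernoulli polynomial. Over a real quadratic field the unit in question is a power of a fixed unit, so one might hope to shorten the sum by a form of repeated squaring.

We show that no shortcut exists unless every counting problem in $\sP$ can be solved in polynomial time. We know of no earlier lower bound for this problem. In the rest of the introduction we give the precise statements and outline the argument.

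\subsection*{Values at nonpositive integers}

Let $F$ be a number field with ring of integers $\cO$, and let $\Sigma$ be a set of real places of $F$. For coprime nonzero integral ideals $\fa$ and $\ff$, put
\[ \zeta_{\ff\Sigma}(\fa, s) = \sum_{\fb \sim \fa} \N\fb^{-s}, \qquad \real(s) > 1, \]
where $\fb$ runs through the integral ideals in the ray class of $\fa$ modulo $\ff\Sigma$. When $\Sigma$ consists of all the real places we write $\zeta_\ff(\fa,s)$.

Throughout, $F$, $\Sigma$, and the point $s=-k$ are fixed. The input is the pair $(\ff,\fa)$, each ideal being given by a $\Z$-basis with coordinates written in binary. A problem is {\em $\sP$-hard} if every function in $\sP$ can be computed in deterministic polynomial time with an oracle for it. It is {\em $\sP$-complete} if, in addition, it can be solved in polynomial time with an oracle in $\sP$.

\begin{ithm} \label{t:quad}
Let $F$ be a real quadratic field and let $k \ge 0$ be an integer. Computing $\zeta_\ff(\fa,-k)$ is $\sP$-complete. It is already $\sP$-hard to find an integer within distance $1$ of $\zeta_\ff(\fa,-k)$.
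\end{ithm}

Thus these values are as hard to compute as the permanent, even for $F = \Q(\sqrt5)$ and $k=0$. The difficulty does not lie in factoring the conductor or in finding the ray class group, both of which a quantum computer can do in polynomial time (see \cite{EH}). By Theorem~\ref{t:quad}, a quantum algorithm computing $\zeta_\ff(\fa,-k)$ in polynomial time would give $\mathrm{P}^{\sP} \subset \mathrm{BQP}$.

\subsection*{Derivatives and Stark's conjecture}

The lower bound uses only that $F$ has exactly two archimedean places. Such a field is real quadratic, complex cubic, or totally complex quartic.

\begin{ithm} \label{t:main}
Let $F$ be a number field of unit rank one and let $k \ge 0$ be an integer. Let $\Sigma$ be a set of real places of $F$, which we take to contain all of them if $k>0$. Put $e = 2 - \#\Sigma$. Given $(\ff,\fa)$, it is $\sP$-hard to find an integer within distance $1$ of the derivative $\zeta^{(e)}_{\ff\Sigma}(\fa,-k)$.
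\end{ithm}

For $\ff \neq \cO$, the derivatives of order less than $e$ vanish (Lemma~\ref{l:vanish}). When $k=0$ and $e=1$, Stark's conjecture \cite{stark} predicts that $\zeta'_{\ff\Sigma}(\fa,0)$ is an explicit rational multiple of the logarithm of the absolute value of an $S$-unit in the ray class field. See \cite{RW} for the recent proof of algebraicity over real quadratic fields, and \cite{BCG} for a formula over complex cubic fields. Over $\Q$ or an imaginary quadratic field, the corresponding number comes from a single value of the sine function or of a Siegel function, and is easily approximated for conductors of any size. Theorem~\ref{t:main} shows that this feature of the classical theories is lost in unit rank one.

We stress two limits of these results. They give no lower bound for a fixed field of unit rank at least two (see Remark~\ref{r:rank}). They also concern individual ray classes, and say nothing about the $L$-function of an individual character.

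\subsection*{Counting with alternating sums}

Let $\epsilon$ be a unit of infinite order. A ray class zeta function can be attached to each periodic point $x \in F/\cO$ of $\epsilon$ on the torus $(F\otimes\R)/\cO$. In Section~\ref{s:zeta} we replace Shintani's cone by a smooth partition of unity. This splits the zeta function into a finite sum over the elements of $x + \cO$ of very small norm, and a sum of values of a smooth function along the orbit of $x$.

In Section~\ref{s:points} we start from a subset sum problem with $S$ solutions and build a family of periodic points
\[ x(a_1,a_2) = x^* + a_1 y_1 + a_2 y_2 \]
with two properties. First, the elements of very small norm correspond to the solutions, and their signs and sizes at the two places are governed by $a_1$ and $a_2$. Second, for every $j$, at least one of $\epsilon^j y_1$ and $\epsilon^j y_2$ is extremely close to the origin of the torus. A mixed finite difference in $a_1$ and $a_2$ therefore nearly kills the smooth part, term by term, while it retains the count. For a real quadratic field and $k=0$, the outcome in Section~\ref{s:applications} is that $S$ is the integer nearest to
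\begin{equation} \label{e:four}
Z_L(x(1,1),0) - Z_L(x(1,-1),0) - Z_L(x(-1,1),0) + Z_L(x(-1,-1),0),
\end{equation}
where each $Z_L(x,0)$ is an explicit integer multiple of a partial zeta value.

Several ingredients are borrowed. Manders and Adleman \cite{MA} encoded subset sums by the Chinese remainder theorem in their proof that finding a small root of a quadratic congruence is NP-hard; theirs is the closest earlier result known to us. The use of cycles of coprime lengths to run through exponentially many assignments goes back to Stockmeyer and Meyer \cite{SM}, and was applied to linear recurrences by Blondel and Portier \cite{BP}. The two-sided digit expansions of Section~\ref{s:digits} are the arithmetic codings of toral automorphisms studied in \cite{SV} and \cite{schmidt}. The splitting in Section~\ref{s:smooth} is a form of the approximate functional equation, and (\ref{e:four}) has the shape of the temporal distance function of hyperbolic dynamics.

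\section{Zeta functions of periodic points} \label{s:zeta}

\subsection{Ray classes}

Until Section~\ref{s:upper}, we let $F$, $k$, $\Sigma$, and $e$ be as in Theorem~\ref{t:main}. Let $v_1, v_2$ be the archimedean places of $F$, with completions $F_1, F_2$, and put $\nu_i = [F_i:\R]$. We view $\cO$ as a lattice in $F_\R = F_1 \times F_2$. For $z = (z_1,z_2) \in F_\R$ write
\[ \|z_i\| = |z_i|^{\nu_i}, \qquad \N(z) = \|z_1\| \, \|z_2\|, \qquad \|z\| = \max(\|z_1\|, \|z_2\|). \]
Let $\theta(z) = 1$ if $z_i > 0$ for all $v_i \in \Sigma$, and $\theta(z) = 0$ otherwise.

Fix a unit $\epsilon$ that is positive at every real place and satisfies $\Lambda := \|\epsilon_1\| > 1$. Then $\|\epsilon_2\| = \Lambda^{-1}$, and
\begin{equation} \label{e:eps}
|\epsilon_1| \ge \Lambda^{1/2}, \qquad |\epsilon_2| \le \Lambda^{-1/2}.
\end{equation}
We also fix the integer
\[ d = 16k+1. \]
Implied constants depend only on $F$, $\epsilon$, $k$, and the two cutoff functions chosen in Section~\ref{s:smooth}.

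Let $x \in F - \cO$, and let $L \ge 1$ satisfy $\epsilon^L x \equiv x \pmod{\cO}$. Define
\[ Z_L(x,s) = \sum_{\beta \in (x+\cO)/\langle \epsilon^L \rangle} \theta(\beta) \N(\beta)^{-s}, \qquad \real(s) > 1. \]
This depends only on $x$ modulo $\cO$. After adding a rational integer to $x$ we may assume that $\theta(x)=1$. Let $U_{\ff\Sigma}$ denote the group of units $u \equiv 1 \pmod \ff$ with $\theta(u)=1$.

\begin{lemma} \label{l:dict}
Suppose that $\theta(x)=1$, and put $\ff = (x\cO + \cO)^{-1}$ and $\fa = x\ff$. Then $\fa$ and $\ff$ are coprime integral ideals, $\epsilon^L \in U_{\ff\Sigma}$, and
\[ Z_L(x,s) = \iota \cdot \N\ff^{\,s} \cdot \zeta_{\ff\Sigma}(\fa,s), \qquad \text{where } \iota = [U_{\ff\Sigma} : \langle \epsilon^L \rangle]. \]
\end{lemma}

\begin{proof}
We have $\fa + \ff = \ff(x\cO+\cO) = \cO$. The ideal $\ff$ is the annihilator of $x$ in $F/\cO$, so it contains $\epsilon^L-1$. The integral ideals in the ray class of $\fa$ are the ideals $\alpha\fa$ with $\alpha \in 1 + \fa^{-1}\ff$ and $\theta(\alpha)=1$, and $\alpha$ is unique up to $U_{\ff\Sigma}$. Now substitute $\beta = x\alpha$, noting that $x(1+\fa^{-1}\ff) = x + \cO$ and $\alpha\fa = \beta\ff$.
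\end{proof}

In particular $Z_L(x,s)$ extends holomorphically to $s \neq 1$.

\begin{lemma} \label{l:vanish}
If $\ff \ne \cO$, then $\zeta_{\ff\Sigma}(\fa,s)$ vanishes to order at least $e$ at $s=-k$.
\end{lemma}

\begin{proof}
It suffices to prove this for the $L$-function of each ray class character $\chi$ modulo $\ff\Sigma$, with the Euler factors at $\ff$ removed. Each of the $e$ archimedean places outside $\Sigma$ contributes a gamma factor with a pole at $-k$. Indeed, if $k>0$ such a place is complex, and if $k=0$ the character $\chi$ is trivial there. The completed $L$-function is holomorphic at $-k$ unless $k=0$ and $\chi=1$. In that last case $\zeta_F(s)$ has a zero at $s=0$, and the removed Euler factors supply another.
\end{proof}

\subsection{Smoothing the fundamental domain} \label{s:smooth}

Fix a smooth function $\phi\colon \R \to \R$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Fix also a smooth compactly supported function $\omega$ on $\R_{>0}$ such that
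\begin{equation} \label{e:partition}
\sum_{j \in \Z} \omega(\Lambda^{2j} r) = 1 \qquad \text{for all } r>0.
\end{equation}
Multiplication by $\epsilon$ multiplies $\|z_1\|/\|z_2\|$ by $\Lambda^2$. Hence $\omega(\|z_1\|/\|z_2\|)$ can take the place of the characteristic function of a fundamental domain for $\langle\epsilon\rangle$. For a function $f$ on $F_\R$, write $\Delta_y f(z) = f(z) - f(z+y)$.

\begin{prop} \label{p:split}
Let $0<\rho<1$. There are a function $K(s)$ on $\real(s)>1$ and a function $G(z,s)$ on $(F_\R/\cO) \times \C$, entire in $s$, with the following properties.
\begin{enumerate}
\item[\rm(a)] For all $x$ and $L$ as above and $\real(s)>1$,
\[ Z_L(x,s) = \sum_{\beta \in (x+\cO)/\langle\epsilon^L\rangle} \theta(\beta)\, \phi\!\left(\frac{\N(\beta)}{\rho}\right) \N(\beta)^{-s} + L K(s) + \sum_{j=0}^{L-1} G(\epsilon^j x, s). \]
\item[\rm(b)] If $|s+k| \le 1$ and $\|y\| \le \rho^{1/2}$, then for all $z$,
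\[ |\Delta_y^d\, G(z,s)| \ll \log(2/\rho) \cdot \max(1,\rho^{-\real(s)}) \cdot \left( \|y\|/\rho^{1/2} \right)^{d/2}. \]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\psi(r) = \phi(r/2) - \phi(r)$, which is supported in $[1/2,2]$. Below, $X$ runs through $\rho, 2\rho, 4\rho, \dotsc$, so that $1 - \phi(r/\rho) = \sum_X \psi(r/X)$. Define
\[ h_s(z) = \theta(z)\, \omega(\|z_1\|/\|z_2\|)\, \psi(\N(z))\, \N(z)^{-s}, \]
extended by zero where $\N(z)=0$. This function is smooth in $z$ and entire in $s$, and its support lies in a fixed compact set on which both coordinates are nonzero. Let
\[ \lambda_X = (X^{1/(2\nu_1)}, X^{1/(2\nu_2)}) \in F_\R, \qquad G_X(z,s) = X^{-s} \sum_{\beta \in z+\cO} h_s(\lambda_X^{-1}\beta). \]
Multiplication by $\lambda_X$ preserves $\theta$ and the ratio $\|z_1\|/\|z_2\|$, and it multiplies norms and volumes by $X$. For $\real(s)>1$, unfolding and (\ref{e:partition}) therefore give
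\begin{equation} \label{e:unfold}
\sum_{j=0}^{L-1} \sum_X G_X(\epsilon^j x,s) = \sum_{\beta \in (x+\cO)/\langle\epsilon^L\rangle} \theta(\beta) \left(1 - \phi\!\left(\frac{\N(\beta)}{\rho}\right)\right) \N(\beta)^{-s}.
\end{equation}

Suppose that $X \ge 1$. By Poisson summation,
\[ G_X(z,s) = \kappa(s) X^{1-s} + R_X(z,s), \]
where $\kappa(s)$ is the integral of $h_s$ divided by the covolume of $\cO$, and $R_X$ is the contribution of the nonzero vectors $\mu$ of the dual lattice. The Fourier transform of $h_s$ decays rapidly, and it is evaluated at the vectors $\lambda_X\mu$, whose Euclidean length is at least $X^{1/4}$ times that of $\mu$. It follows that $R_X$ and its derivatives in $z$ of order at most $d$ are $O(X^{-1})$, uniformly in $z$ and locally uniformly in $s$. Set
\[ K(s) = \kappa(s) \sum_{X \ge 1} X^{1-s}, \qquad G = \sum_{X<1} G_X + \sum_{X \ge 1} R_X. \]
Then $G$ is entire in $s$, and (a) follows from (\ref{e:unfold}).

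For (b), let $\eta = (\|y\|/\rho^{1/2})^{1/2} \le 1$. Since $\nu_i \le 2$, both coordinates of $y$ have absolute value at most $\eta$, and so do both coordinates of $\lambda_X^{-1}y$ for every $X \ge \rho$. Thus $\Delta_y^d R_X \ll X^{-1}\eta^d$ for $X \ge 1$. For $X<1$ we have
\[ \Delta_y^d\, G_X(z,s) = X^{-s} \sum_{\beta \in z+\cO} \bigl(\Delta^d_{\lambda_X^{-1}y}\, h_s\bigr)(\lambda_X^{-1}\beta). \]
Each term of the sum is $O(\eta^d)$. Only those $\beta$ in a fixed compact set contribute, and there are $O(1)$ of them. As there are $O(\log(2/\rho))$ values $X<1$, the bound follows.
\end{proof}

\section{Periodic points that count} \label{s:points}

\subsection{Digit expansions} \label{s:digits}

Let $c = (c_j)_{j \in \Z}$ be a bounded sequence of rational integers, whose terms we call digits. For $m \in \Z$ define
\[ \xi_m(c) = \Bigl( -\sum_{j<m} c_j \epsilon_1^j, \ \sum_{j \ge m} c_j \epsilon_2^j \Bigr) \in F_\R. \]
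Both series converge by (\ref{e:eps}). For $m' < m''$ we have
\begin{equation} \label{e:step}
\xi_{m'}(c) - \xi_{m''}(c) = \sum_{m' \le j < m''} c_j \epsilon^j \in \cO.
\end{equation}
If $c$ has period $L$, then $\xi_{m+L}(c) = \epsilon^L \xi_m(c)$. In that case (\ref{e:step}) gives
\begin{equation} \label{e:periodic}
\xi_0(c) = \frac{1}{1-\epsilon^L} \sum_{0 \le j<L} c_j \epsilon^j \in F,
\end{equation}
and the class of $\xi_0(c)$ modulo $\cO$ is fixed by $\epsilon^L$.

\subsection{The construction} \label{s:construction}

Let $n$ be a sufficiently large integer and let $1 \le t \le 2n$. Let $b_1, \dotsc, b_t, b$ be nonnegative integers less than $2^n$, and put
\[ S = \#\Bigl\{ \delta \in \{0,1\}^t : \sum_{i=1}^t \delta_i b_i = b \Bigr\}. \]
We use the parameters
\[ W = 100n^3, \qquad \rho = \Lambda^{-3W/2}. \]

The nonzero integer $\prod_{j=1}^W \N(\epsilon^j-1)$ has $O(W^2)$ prime factors. We can therefore choose distinct odd primes $\pi_1, \dotsc, \pi_t \le W^3$ that do not divide it. Then
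\begin{equation} \label{e:order}
\epsilon^j \not\equiv 1 \pmod{\pi_i\cO} \qquad \text{for } 0<|j| \le W.
\end{equation}
Let $P = 2\pi_1 \cdots \pi_t$. For $1 \le i \le t$, let $p_i \in [1,P]$ be the integer congruent to $1$ modulo $\pi_i$ and to $0$ modulo $P/\pi_i$. Put
\[ q_i = p_i + Pb_i, \qquad q_0 = p_1 + \cdots + p_t + Pb. \]
All of the $p_i$ and $q_i$, including $q_0$, are even.

Choose distinct primes $\ell_1, \dotsc, \ell_t$ between $10W$ and $20W$. For $1 \le i \le t$, let $c^{(i)}$ be the sequence of period $\ell_i$ given by
\[ c^{(i)}_j = \begin{cases} p_i & \text{if } j \equiv 0 \pmod{\ell_i}, \\ q_i & \text{if } j \equiv 5W \pmod{\ell_i}, \\ 0 & \text{otherwise.} \end{cases} \]
Its nonzero digits are at least $5W$ apart. Let $a_1$ and $a_2$ be odd integers of absolute value at most $2d+1$, and let $c^{(0)}$ be the sequence of period $4W$ given by
\[ c^{(0)}_j = \begin{cases} -q_0 & \text{if } j \equiv 0 \pmod{4W}, \\ a_2 & \text{if } j \equiv W \pmod{4W}, \\ 1 & \text{if } j \equiv 2W \pmod{4W}, \\ -a_1 & \text{if } j \equiv 3W \pmod{4W}, \\ 0 & \text{otherwise.} \end{cases} \]
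The sum $c = c^{(0)} + \cdots + c^{(t)}$ has period $L = 4W\ell_1 \cdots \ell_t$, and its digits are bounded in absolute value by $H = q_0 + \cdots + q_t + 2d+1$. Note that
\begin{equation} \label{e:sizes}
\log L \ll n\log n, \qquad \log H \ll n \log n.
\end{equation}
So $L$, $H$, and $2^t$ are all $\Lambda^{o(W)}$.

We write $\xi_m = \xi_m(c)$ and $x(a_1,a_2) = \xi_0$. Applying (\ref{e:periodic}) to each $c^{(i)}$ gives
\begin{equation} \label{e:x}
x(a_1,a_2) = a_1y_1 + a_2y_2 + \frac{\epsilon^{2W}-q_0}{1-\epsilon^{4W}} + \sum_{i=1}^t x^{(i)},
\end{equation}
where $y_1$, $y_2$, and $x^{(i)}$ are the following elements of $F$:
\[ y_1 = \frac{-\epsilon^{3W}}{1-\epsilon^{4W}}, \qquad y_2 = \frac{\epsilon^W}{1-\epsilon^{4W}}, \qquad x^{(i)} = \frac{p_i + q_i\epsilon^{5W}}{1-\epsilon^{\ell_i}}. \]
Although $L$ may be exponentially large, (\ref{e:x}) shows that $x(a_1,a_2)$ can be computed in time polynomial in $n$.

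\begin{lemma} \label{l:probe}
For every $j \in \Z$, at least one of $2\epsilon^j y_1$ and $2\epsilon^j y_2$ is congruent modulo $\cO$ to an element $y$ with $\|y\| \ll \Lambda^{-W}$.
\end{lemma}

\begin{proof}
The class of $z = 2\epsilon^r/(1-\epsilon^{4W})$ modulo $\cO$ depends only on $r$ modulo $4W$. We have $\|z_1\| \ll \Lambda^{r-4W}$ and $\|z_2\| \ll \Lambda^{-r}$, so $\|z\| \ll \Lambda^{-W}$ if $W \le r \le 3W$. One of $j+3W$ and $j+W$ is congruent modulo $4W$ to such an $r$.
\end{proof}

\subsection{Elements of small norm}

Call an integer $m$ {\em solved} if $4W \mid m$ and there is a $\delta \in \{0,1\}^t$ with
\[ \sum_{i=1}^t \delta_i b_i = b \qquad \text{and} \qquad m \equiv 5W\delta_i \pmod{\ell_i} \ \text{ for } 1 \le i \le t. \]
By the Chinese remainder theorem there are exactly $S$ solved integers modulo $L$. At a solved integer the digits of all the $c^{(i)}$ line up and cancel, which leaves a run of zeros of length about $2W$. The next result says that such runs are the only source of elements of small norm.

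\begin{prop} \label{p:small}
Let $x = x(a_1,a_2)$. Then $x \notin \cO$, and the elements $\beta \in x+\cO$ with $\N(\beta) \le \rho$ are exactly the $\xi_m$ with $m$ solved. They form $S$ orbits under $\langle\epsilon^L\rangle$, and each of them satisfies
\begin{equation} \label{e:signal}
\theta(\beta) = \theta\bigl((a_1,a_2)\bigr), \qquad \N(\beta) = |a_1|^{\nu_1} |a_2|^{\nu_2} \Lambda^{-2W} \bigl(1+O(\Lambda^{-W/2})\bigr).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $m$ is solved. Then $c_m = P(\sum \delta_ib_i - b) = 0$, and $c_j = c^{(0)}_j$ for $0<|j-m|<5W$. By (\ref{e:eps}) and (\ref{e:sizes}),
\[ \epsilon^{-m}\xi_m = \Bigl( a_1\epsilon_1^{-W}\bigl(1+O(\Lambda^{-W/2})\bigr), \ a_2\epsilon_2^{W}\bigl(1+O(\Lambda^{-W/2})\bigr) \Bigr). \]
Since $\epsilon$ is positive at the real places, this gives (\ref{e:signal}) for $\beta = \xi_m$. In particular $0<\N(\beta) \le \rho/2$. It also gives $\|\beta_1\|/\|\beta_2\| \asymp \Lambda^{2m}$. Distinct solved integers differ by at least $4W$, so they yield distinct elements. As $\epsilon^L\xi_m = \xi_{m+L}$, these elements form $S$ orbits.

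Conversely, let $\beta \in x+\cO$ satisfy $\N(\beta) \le \rho$; we allow $\beta=0$. There is an integer $m_0$ with $\|\epsilon^{-m_0}\beta\| \le \Lambda\rho^{1/2} = \Lambda^{1-3W/4}$. Hence
\begin{equation} \label{e:near}
\|\epsilon^{-m}\beta\| \le \Lambda^{1-3W/20} \le 1/16 \qquad \text{for } |m-m_0| \le 3W/5.
\end{equation}

Choose an integer $R \ll \log H$ with $H\sum_{r>R}\Lambda^{-r/2} \le 1/4$. Call $m$ {\em quiet} if every $c^{(i)}$, $0 \le i \le t$, vanishes on $[m-R,m+R]$. If $m$ is quiet, both coordinates of $\epsilon^{-m}\xi_m$ have absolute value at most $1/4$. If $m$ also lies in the range (\ref{e:near}), then $\epsilon^{-m}(\beta-\xi_m)$ is an algebraic integer whose conjugates all have absolute value at most $1/2$. Therefore
\begin{equation} \label{e:quiet}
\beta = \xi_m \qquad \text{for all quiet } m \text{ with } |m-m_0| \le 3W/5.
\end{equation}
Among any $W/10$ consecutive integers there is a quiet one. Indeed, each $c^{(i)}$ has at most one nonzero digit within distance $R$ of such a block, and $(t+1)(2R+1) \ll n^2\log n$ is less than $W/10$.

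Let $m_1$ be a multiple of $W$ with $|m_1-m_0| \le W/2$. Choose quiet integers $m'$ and $m''$ with
\[ m_1 - W/10 \le m' < m_1 < m'' \le m_1 + W/10. \]
By (\ref{e:quiet}) we have $\xi_{m'} = \beta = \xi_{m''}$, so (\ref{e:step}) gives
\begin{equation} \label{e:cancel}
\sum_{m' \le j<m''} c_j\epsilon^{j-m_1} = 0.
\end{equation}
In this range the only nonzero digit of $c^{(0)}$ is at $m_1$, and each other $c^{(i)}$ has at most one nonzero digit.

Reduce (\ref{e:cancel}) modulo $2\cO$. The sequences $c^{(1)}, \dotsc, c^{(t)}$ have even digits, so $c^{(0)}_{m_1}$ is even. This forces $4W \mid m_1$ and $c^{(0)}_{m_1} = -q_0$.

Next reduce (\ref{e:cancel}) modulo $\pi_i\cO$. We have $p_i \equiv q_i \equiv q_0 \equiv 1$, whereas the digits of $c^{(i')}$ are divisible by $\pi_i$ for $i' \ne 0,i$. Hence $c^{(i)}$ has a nonzero digit at some $j$ in the range, and $\epsilon^{j-m_1} \equiv 1$. By (\ref{e:order}), $j = m_1$. Thus $m_1 \equiv 5W\delta_i \pmod{\ell_i}$ for some $\delta_i \in \{0,1\}$.

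Equation (\ref{e:cancel}) now reads $P(\sum\delta_ib_i - b)=0$, so $m_1$ is solved. Since $c_j=0$ for $m' \le j<m_1$, we get $\beta = \xi_{m'} = \xi_{m_1}$. In particular $\beta \neq 0$, which proves that $x \notin \cO$.
\end{proof}

\subsection{The conductor}

We will need some control over the data attached to $x(a_1,a_2)$ by Lemma~\ref{l:dict}.

\begin{lemma} \label{l:conductor}
For $x \equiv x(a_1,a_2) \pmod{\cO}$ we have $\N\ff \ge \Lambda^{4W}$ and $\iota \ll W$. The representative $x$ with $\theta(x)=1$ can be chosen so that $\ff$, $\fa$, and $\iota$ are computable in time polynomial in $n$.
\end{lemma}

\begin{proof}
The element $x^{(i)}$ is nonzero, because $\epsilon^{5W} \notin \Q$. Also $\N(x^{(i)}) \ll H^4\Lambda^{5W-\ell_i}$, and so
\begin{equation} \label{e:xi}
0<\N\bigl((\epsilon-1)x^{(i)}\bigr) \le \Lambda^{-4W}.
\end{equation}
Let $u_i = \epsilon^{L/\ell_i}$. By (\ref{e:x}), $(u_i-1)x \equiv (u_i-1)x^{(i)} \pmod{\cO}$. Since $\ell_i$ and $L/\ell_i$ are coprime, $\epsilon-1$ lies in the ideal generated by $u_i-1$ and $\epsilon^{\ell_i}-1$. As $(\epsilon^{\ell_i}-1)x^{(i)} \in \cO$, we obtain
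\begin{equation} \label{e:contain}
(\epsilon-1)x^{(i)} \in (u_i-1)x\cO + \cO.
\end{equation}
Thus $(\epsilon-1)x^{(i)}\ff$ is a nonzero integral ideal, and (\ref{e:xi}) gives $\N\ff \ge \Lambda^{4W}$. Moreover $u_i \notin U_{\ff\Sigma}$, for otherwise (\ref{e:contain}) would make $(\epsilon-1)x^{(i)}$ integral, contradicting (\ref{e:xi}).

Let $\iota_0 = [\cO^*:\langle\epsilon\rangle]$. The abelian group $\cO^*/\langle\epsilon^L\rangle$ has order $4W\iota_0\ell_1\cdots\ell_t$, and for large $n$ its $\ell_i$-Sylow subgroup has order $\ell_i$ and is generated by $u_i$. Hence $U_{\ff\Sigma}/\langle\epsilon^L\rangle$ lies in the subgroup of order $4W\iota_0$, and $\iota \ll W$. The elements of that subgroup are the classes of $u^{\ell_1\cdots\ell_t}$, where $u$ runs through $\cO^*/\langle\epsilon^{4W}\rangle$. We find $\iota$ by testing each of them, using repeated squaring modulo $\ff$. Finally, $x$ is obtained by adding to (\ref{e:x}) a rational integer of polynomial length, and $\ff$ and $\fa$ are found by linear algebra over $\Z$.
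\end{proof}

\section{Applications to zeta values} \label{s:applications}

\subsection{An alternating sum}

For $i = 1,2$ and $0 \le u \le d$, put
\[ a_i(u) = \begin{cases} 1-2u & \text{if } v_i \in \Sigma, \\ 1+2u & \text{if } v_i \notin \Sigma. \end{cases} \]
Define
\begin{equation} \label{e:D}
D(s) = \sum_{u,u'=0}^{d} (-1)^{u+u'} \binom du \binom d{u'} Z_L\bigl(x(a_1(u),a_2(u')),s\bigr).
\end{equation}
We also introduce the local factors
\[ \gamma_i(s) = \begin{cases} 1 & \text{if } v_i \in \Sigma, \\[1ex] \displaystyle\sum_{u=0}^d (-1)^u \binom du (1+2u)^{-\nu_i s} & \text{if } v_i \notin \Sigma. \end{cases} \]

\begin{lemma} \label{l:gamma}
The function $\gamma_1(s)\gamma_2(s)$ vanishes to order exactly $e$ at $s=-k$.
\end{lemma}

\begin{proof}
Suppose $v_i \notin \Sigma$. Writing a $d$th difference as an integral of a $d$th derivative, we find
\[ \gamma_i(s) = 2^d \prod_{r=0}^{d-1}(\nu_i s+r) \int_{[0,1]^d} (1+2u_1+\cdots+2u_d)^{-\nu_i s-d}\, du_1 \cdots du_d. \]
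At $s=-k$ the integral is positive. Since $0 \le \nu_ik \le d-1$, exactly one factor of the product vanishes there. So each of the $e$ places outside $\Sigma$ contributes a simple zero.
\end{proof}

\begin{theorem} \label{t:formula}
For $|s+k| \le 1/W$ we have
\[ D(s) = S \cdot \Lambda^{2Ws}\gamma_1(s)\gamma_2(s) + O\bigl(\Lambda^{-2kW-W/10}\bigr). \]
\end{theorem}

\begin{proof}
Insert Proposition~\ref{p:split}(a) into (\ref{e:D}). The terms $LK(s)$ cancel because $d \ge 1$. What remains is an identity $D = D_{\mathrm{small}} + D_{\mathrm{smooth}}$, whose two terms come from the sum over $\beta$ and from the values of $G$. Both terms are entire, so the identity holds near $s=-k$ by analytic continuation.

By Proposition~\ref{p:small}, each sum over $\beta$ runs over $S$ orbits, on which $\phi(\N(\beta)/\rho)=1$. By (\ref{e:signal}) it equals
\[ S \cdot \theta\bigl((a_1,a_2)\bigr)\, |a_1|^{-\nu_1s} |a_2|^{-\nu_2s} \Lambda^{2Ws} \bigl(1+O(\Lambda^{-W/2})\bigr). \]
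If $v_i \in \Sigma$, the only positive value of $a_i(u)$ is $a_i(0)=1$. Furthermore $|\Lambda^{2Ws}| \asymp \Lambda^{-2kW}$ on our disc. Therefore
\[ D_{\mathrm{small}}(s) = S \cdot \Lambda^{2Ws}\gamma_1(s)\gamma_2(s) + O\bigl(2^t\Lambda^{-2kW-W/2}\bigr). \]

By (\ref{e:x}), for suitable signs,
\[ D_{\mathrm{smooth}}(s) = \sum_{j=0}^{L-1} \bigl(\Delta^d_{\pm2\epsilon^jy_1} \Delta^d_{\pm2\epsilon^jy_2}\, G\bigr)\bigl(\epsilon^j x(1,1),s\bigr). \]
Fix $j$. The two difference operators commute, and $G$ is periodic under $\cO$. By Lemma~\ref{l:probe} we may replace one of the two increments by an element $y$ with $\|y\|/\rho^{1/2} \ll \Lambda^{-W/4}$. We apply Proposition~\ref{p:split}(b) to that difference, and bound the other one trivially at the cost of a factor $2^d$. Since $\real(s) \le 1/W$, we have $\max(1,\rho^{-\real(s)}) \ll 1$. It follows that
\[ D_{\mathrm{smooth}}(s) \ll LW\Lambda^{-dW/8} = LW\Lambda^{-2kW-W/8}. \]
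The theorem now follows from (\ref{e:sizes}).
\end{proof}

When $F$ is real quadratic, $\Sigma = \{v_1,v_2\}$, and $k=0$, we have $d=1$ and $\gamma_1=\gamma_2=1$. Taking $s=0$ gives the formula (\ref{e:four}) of the introduction.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Counting the solutions of a subset sum problem is $\sP$-hard. To recall why, Valiant \cite{valiant} proved that counting the perfect matchings of a bipartite graph is $\sP$-hard. Number the vertices, and let $T \ge 2$ exceed the number of edges. Give the edge $\{i,j\}$ the weight $T^i+T^j$. The sets of edges of total weight $\sum_i T^i$ are then the perfect matchings.

Suppose we are given a subset sum problem of length at most $n$ with $S_0$ solutions. We may take $n$ to be large. Append $n$ further weights equal to zero. The new problem is of the form considered in Section~\ref{s:construction}, and it has $S = 2^nS_0$ solutions.

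Let $\gamma$ and $D_e$ be the coefficients of $(s+k)^e$ in the Taylor expansions of $\gamma_1(s)\gamma_2(s)$ and of $D(s)$ at $-k$. By Lemma~\ref{l:gamma}, $\gamma$ is a nonzero constant, and it is the leading coefficient. Cauchy's estimate on the circle $|s+k|=1/W$ and Theorem~\ref{t:formula} give
\begin{equation} \label{e:De}
D_e = \Lambda^{-2kW}\bigl(\gamma S + O(W^2\Lambda^{-W/10})\bigr).
\end{equation}

For each of the $(d+1)^2$ points occurring in (\ref{e:D}), compute $\ff$, $\fa$, and $\iota$ by Lemma~\ref{l:conductor}. By Lemmas~\ref{l:dict} and~\ref{l:vanish}, the coefficient of $(s+k)^e$ in the corresponding function $Z_L$ is
\[ \frac{\iota}{e!\, \N\ff^{\,k}} \cdot \zeta^{(e)}_{\ff\Sigma}(\fa,-k). \]
Ask the oracle for an integer within distance $1$ of $\zeta^{(e)}_{\ff\Sigma}(\fa,-k)$. The answer has polynomial length, since the functional equation of the Hecke $L$-functions bounds this derivative by $\N\ff^{O(1)}$. Substituting the answers into (\ref{e:D}) produces a rational number $\tilde D$. By Lemma~\ref{l:conductor},
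\[ \tilde D - D_e \ll W\Lambda^{-4kW}. \]
Together with (\ref{e:De}) this yields
\[ 2^nS_0 = \gamma^{-1}\Lambda^{2kW}\tilde D + O(n^3). \]
The constant $\Lambda$ is algebraic, and $\gamma$ is a polynomial with rational coefficients in logarithms of integers. So the main term on the right can be computed to within $1$ in polynomial time. Dividing it by $2^n$ and rounding gives $S_0$.
\end{proof}

\begin{remark} \label{r:rank}
The hypothesis on the unit rank enters through Section~\ref{s:digits}. A single hyperbolic automorphism of a torus has periodic orbits with freely prescribed digits, and we use this freedom both in Proposition~\ref{p:small} and in Lemma~\ref{l:probe}. We know of no substitute for the action of a unit group of rank at least two, and the complexity of $\zeta_\ff(\fa,-k)$ for a fixed totally real field of degree at least three remains open.
\end{remark}

\subsection{The upper bound} \label{s:upper}

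The case $e=0$ of Theorem~\ref{t:main} is the lower bound in Theorem~\ref{t:quad}. The following result, valid in any degree, completes the proof of that theorem.

\begin{prop}
Let $F$ be a totally real field of degree $g$ and let $k \ge 0$. Then $\zeta_\ff(\fa,-k)$ can be computed exactly in polynomial time with an oracle in $\sP$.
\end{prop}

\begin{proof}
Let $U$ be the group of totally positive units, and let $U_\ff$ be the subgroup of those congruent to $1$ modulo $\ff$. We use two known facts.

First, there are finitely many open simplicial cones $C$, generated by totally positive elements of $\cO$, and integers $m_C$, such that
\[ \sum_{u \in U}\sum_C m_C \mathbf{1}_C(uz) = 1 \]
for all totally positive $z \in F \otimes \R$. This is due to Shintani \cite{Sh}; an explicit choice with signs is given in \cite[Theorem 1]{DF} and \cite[Theorem 1.5]{CDG}.

Second, if $\alpha_1, \dotsc, \alpha_r$ are the generators of $C$, there is a polynomial $Q_C$ with rational coefficients such that, for $z \in (0,1]^r$, the continuation of
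\[ \sum_{j \in \Z_{\ge0}^r} \N\bigl((z_1+j_1)\alpha_1 + \cdots + (z_r+j_r)\alpha_r\bigr)^{-s} \]
takes the value $Q_C(z)$ at $s=-k$ \cite{Sh}. The cones and the polynomials depend only on $F$ and $k$.

Let $M = \N\ff$, so that $M\alpha_i \in \fa^{-1}\ff$. We have $\zeta_\ff(\fa,s) = \N\fa^{-s}\sum \N(\alpha)^{-s}$, where $\alpha$ runs through the totally positive elements of $1+\fa^{-1}\ff$ modulo $U_\ff$. The two facts give
\[ \zeta_\ff(\fa,-k) = \N\fa^k M^{gk} \sum_{u \in U/U_\ff} \sum_C m_C \sum_z Q_C(z), \]
where $z$ runs through the points of $(0,1]^r$ with $M\sum z_i\alpha_i \in u+\fa^{-1}\ff$. The coordinates of these points have denominators dividing a fixed multiple of $M\N\fa$.

Let $h$ be the order of $(\cO/\ff)^*$, and fix a basis of $U$. The units with exponent vector in $[0,h)^{g-1}$ represent each class of $U/U_\ff$ the same number $h_0$ of times. Both $h$ and $h_0$ are obtained by a query to a $\sP$ oracle. After multiplying by $h_0$ and by a common denominator, the triple sum becomes a sum of integers that are indexed by strings of polynomial length and are each computable in polynomial time. Such a sum is a difference of two $\sP$ functions.
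\end{proof}

\end{document}
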